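\documentclass[11pt]{article}

\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\PS}{\textnormal{PS}}
\newcommand{\QFC}{\textnormal{QFC}}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}

\title{Bounded induction from propositional tautologies and quantifier-free correctness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{wcislo}, Wcisło showed that compositional truth with propositional soundness and quantifier-free correctness is equivalent to compositional truth with $\Delta_0$-induction, and so is not conservative over Peano Arithmetic. We give a short, self-contained proof of this theorem. Earlier arguments pass through intermediate induction or reflection principles. We instead define a single sequence of sentences, indexed by the candidate codes for an initial segment of the truth predicate, and observe that one of these sentences is true and that its index is the correct code.
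\end{abstract}

\section{Introduction}

The strength of a truth predicate depends on how much induction is available for it. Tarski's compositional clauses, added to Peano Arithmetic ($\PA$) with no new induction axioms, form a conservative extension $\CT^-$, essentially by a theorem of Kotlarski, Krajewski, and Lachlan \cite{kkl}. With $\Delta_0$-induction for the truth predicate we obtain the theory $\CT_0$, which proves the consistency of $\PA$ \cite{wl}.

Several principles which do not mention induction nevertheless imply $\CT_0$. Cieśliński \cite{cies10} proved this for the closure of truth under propositional proofs, and asked about the strength of propositional soundness, $\PS$, which only demands that tautologies be true. Wcisło \cite{wcislo} showed that $\PS$ yields $\CT_0$ once it is combined with quantifier-free correctness, $\QFC$.

We know of three proofs of his theorem. The original one uses disjunctions with stopping conditions to obtain a special case of disjunctive correctness. It then follows Enayat and Pakhomov \cite{ep}, deriving internal induction by interpreting a theory of iterated truth and applying a theorem based on Visser's work \cite{visser}. A simpler proof was given by Cieśliński, Łełyk, and Wcisło \cite[Propositions 13 and 15]{clw}. They construct a substitute for long disjunctions, called an outer disjunction, and derive in turn sequential induction, the missing half of disjunctive correctness, sequential order induction, and closure under propositional proofs. The theorem of \cite{cies10} then gives $\CT_0$.\footnote{Remark 11 of \cite{clw} indicates another ending, through internal induction and a result of \cite{ep}.} Finally, Cieśliński \cite{cies26} has recently proved the stronger result that $\QFC$ can be dropped. He builds a more delicate outer disjunction and then invokes the same chain of implications from \cite{clw}.

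In this article, we replace that whole chain with one step, Lemma \ref{lem_coding}. To obtain $\Delta_0$-induction, it is enough to code the set of true sentences below any given number $c$. For each candidate code $s$, we write a sentence $\sigma_s$ which says: ``every true sentence below $c$ belongs to $s$, and no earlier $\sigma_t$ is true.'' A case distinction shows that some $\sigma_s$ is true, and deleting one element from $s$ shows that $s$ is the required code.

Two ingredients are borrowed. The substitute for disjunction in Lemma \ref{lem_disjunction} is, up to small changes, that of \cite[Proposition 15]{clw}, and the formula under its quantifier already appears in \cite{ep} and \cite{wcislo}. Letting each sentence speak about all of its predecessors is the device of the Visser--Yablo paradox \cite{visser,yablo}, and our recursion has the same shape as the one in \cite[Theorem 8]{clw}. Our contribution is to run this recursion over candidate codes, so that it produces the code itself and no intermediate principle is needed.

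\section{Preliminaries}

\subsection{Arithmetic}

The language of $\PA$ is $\{0,S,+,\times\}$, and its logical symbols are $=,\neg,\vee,\exists$. The others are abbreviations. We use the standard arithmetisation of syntax, for which see \cite{hp}, and identify expressions with their codes. The set of arithmetical sentences is denoted by $\Sent$, the numeral for $a$ by $\num{a}$, and the value of a closed term $t$ by $\val{t}$. The formula $\Tr_0$ is the usual arithmetical truth predicate for quantifier-free sentences. Provably in $\PA$, it evaluates closed equations correctly and commutes with the connectives.

We write $i \in s$ for the $\Delta_0$ formula saying that the $i$-th binary digit of $s$ is $1$, and we say that $s$ \df{codes} the set of all such $i$. Thus the numbers $s<2^c$ code the subsets of $[0,c)$, the number $2^c-1$ codes the whole interval, and removing an element $i$ from $s$ produces the smaller code $s-2^i$.

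A sentence is a \df{tautology} if it gets value $1$ under every Boolean valuation, where equations and existential sentences are treated as propositional atoms. Provably in $\PA$, this is the same as being derivable in propositional logic.

\begin{convention}
When we work in a structure $(M,T)$ with $M \models \PA$, all syntactic notions are understood in the sense of $M$, so sentences and coded sets may be nonstandard. A sentence is called \df{true} if it belongs to $T$. Long disjunctions and conjunctions are grouped to the left, in increasing order of their indices.
\end{convention}

\subsection{Truth theories}

\begin{definition}
The theory $\CT^-$ extends $\PA$ with a unary predicate $T$, which holds only of arithmetical sentences,\footnote{This requirement is explicit in \cite{clw,cies26} and tacit in \cite{wcislo}. Without it, nothing would constrain $T$ on other numbers, so no induction for $T$ could follow. It has no effect on arithmetical consequences.} and with the following axioms:
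\begin{enumerate}
\item $T(t_1=t_2) \equiv \val{t_1}=\val{t_2}$, for all closed terms $t_1,t_2$.
\item $T\neg\phi \equiv \neg T\phi$, for all sentences $\phi$.
\item $T(\phi\vee\psi) \equiv T\phi \vee T\psi$, for all sentences $\phi,\psi$.
\item $T\exists v\,\phi \equiv \exists a\, T\phi(\num{a})$, for all formulae $\phi$ whose only free variable is $v$.
\item $T\phi(\bar{t}) \equiv T\phi(\bar{u})$, whenever these are sentences and $\bar{t},\bar{u}$ are sequences of closed terms with the same values.
\end{enumerate}
Induction is assumed only for arithmetical formulae. Adding induction for $\Delta_0$ formulae containing $T$ gives the theory $\CT_0$.
\end{definition}

Axiom 5 is listed to match \cite{wcislo}. We shall never use it.

\begin{definition}
\df{Propositional soundness}, $\PS$, is the axiom stating that $T\phi$ holds for every tautology $\phi$. \df{Quantifier-free correctness}, $\QFC$, is the axiom stating that $T\phi \equiv \Tr_0(\phi)$ holds for every quantifier-free sentence $\phi$.
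\end{definition}

As in all the earlier proofs, nonconservativity will come from the following result \cite[Theorem 13]{wl}. We include a proof in the Appendix.

\begin{theorem}[Wcisło--Łełyk] \label{th_wl}
$\CT_0$ proves the consistency of $\PA$. Hence it is not conservative over $\PA$.
\end{theorem}

\subsection{Piecewise coded sets}

Let $M \models \PA$. A set $T \subseteq M$ is \df{piecewise coded} if $T \cap [0,c)$ is coded in $M$ for every $c \in M$. The next fact is folklore.

\begin{proposition} \label{prop_coded}
$(M,T)$ satisfies $\Delta_0$-induction if and only if $T$ is piecewise coded.
\end{proposition}

\begin{proof}
Assume $\Delta_0$-induction, and hence the least number principle for $\Delta_0$ formulae. The formula $\forall i<c \ (Ti \rightarrow i \in s)$ holds for $s=2^c-1$. The least $s$ satisfying it codes $T \cap [0,c)$, since any superfluous element could be removed.

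Conversely, let $T$ be piecewise coded, let $\Phi(x)$ be a $\Delta_0$ formula with parameters, and fix $a \in M$. Since the quantifiers of $\Phi$ are bounded, there is $c$ such that evaluating $\Phi(x)$ for $x \leq a$ involves $T$ only below $c$. Let $s$ code $T\cap[0,c)$, and replace each subformula $T(t)$ of $\Phi$ with $t \in s$. The resulting arithmetical formula agrees with $\Phi$ on $[0,a]$, so induction for $\Phi$ up to $a$ follows from induction in $M$.
\end{proof}

\section{The main result}

We now prove the theorem of \cite{wcislo}.

\begin{theorem}[Wcisło] \label{th_main}
$\CT^- + \QFC + \PS$ and $\CT_0$ are the same theory. In particular, $\CT^- + \QFC + \PS$ is not conservative over $\PA$.
\end{theorem}

We first need a sentence which says that a given set has a true element. For a nonempty coded set $X$ of sentences, put
\[
\Theta_X(v) := \bigvee_{\phi \in X} \bigl(v = \num{\phi} \wedge \phi\bigr),
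\qquad
D(X) := \exists v \ \Theta_X(v),
\]
and let $D(\emptyset)$ be $0 \neq 0$. The function $D$ is primitive recursive.

\begin{lemma} \label{lem_disjunction}
Let $(M,T) \models \CT^- + \QFC + \PS$. Then for every coded set $X$ of sentences,
\begin{equation} \label{eq_D}
D(X) \text{ is true} \iff \text{some element of } X \text{ is true.}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $X$ is nonempty. Fix $a \in M$, and let $\delta$ be the conjunction of $\num{a}=\num{a}$ and all the sentences $\num{a} \neq \num{\phi}$ with $\phi \in X \setminus \{a\}$. Then $M \models \Tr_0(\delta)$, so $\delta$ is true by $\QFC$.

A valuation satisfying $\delta$ falsifies every disjunct of $\Theta_X(\num{a})$ with index $\phi \neq a$. Hence $M$ recognises the following as a tautology:
\[
\begin{array}{ll}
\delta \rightarrow \neg\Theta_X(\num{a}), & \text{if } a \notin X,\\[3pt]
\delta \rightarrow \bigl(\Theta_X(\num{a}) \equiv \psi\bigr), & \text{if } a \text{ is a sentence } \psi \in X.
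\end{array}
\]
By $\PS$ and finitely many applications of axioms 2 and 3, $\Theta_X(\num{a})$ is true if and only if $a$ is a true element of $X$. Axiom 4 now gives (\ref{eq_D}).
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem_coding}
Let $(M,T) \models \CT^-$. Suppose that $D$ is any function definable in $M$ which sends coded sets of sentences to sentences and satisfies (\ref{eq_D}). Then $T$ is piecewise coded.
\end{lemma}

\begin{proof}
Fix $c \in M$. Call a number $s<2^c$ a \df{cover} if every true sentence below $c$ belongs to $s$. Define sentences $\sigma_s$, for $s<2^c$, by recursion in $M$:
\[
\sigma_s := \neg D\Bigl( \{\phi \in \Sent \mid \phi<c,\ \phi \notin s\} \ \cup \ \{\sigma_t \mid t<s\} \Bigr).
\]
The recursion does not mention $T$, so it can be carried out in $\PA$. By (\ref{eq_D}) and axiom 2,
\begin{equation} \label{eq_sigma}
\sigma_s \text{ is true} \iff s \text{ is a cover and no } \sigma_t \text{ with } t<s \text{ is true.}
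\end{equation}
It follows that
\begin{equation} \label{eq_below}
\text{if } r \text{ is a cover, then } \sigma_t \text{ is true for some } t \leq r.
\end{equation}
Indeed, either $\sigma_t$ is true for some $t<r$, or else $\sigma_r$ itself is true by (\ref{eq_sigma}).

Since $2^c-1$ is a cover, (\ref{eq_below}) provides an $s$ such that $\sigma_s$ is true. By (\ref{eq_sigma}), $s$ is a cover. Suppose that some $i \in s$ is not in $T$. Then $s-2^i$ is also a cover, so by (\ref{eq_below}) there is a true $\sigma_t$ with $t \leq s-2^i<s$. This contradicts (\ref{eq_sigma}). Therefore $s$ codes exactly $T \cap [0,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
If $(M,T) \models \CT^- + \QFC + \PS$, then $T$ is piecewise coded by Lemmas \ref{lem_disjunction} and \ref{lem_coding}. So $(M,T) \models \CT_0$ by Proposition \ref{prop_coded}.

For the routine converse, let $(M,T) \models \CT_0$ and fix a sentence $\phi$. By Proposition \ref{prop_coded}, some $s$ codes $T \cap [0,c)$, where $c$ exceeds all subformulae of $\phi$. Consider the valuation giving value $1$ to exactly those propositional atoms which belong to $s$. By axioms 2 and 3 and arithmetical induction, a Boolean component of $\phi$ gets value $1$ if and only if it belongs to $s$. So if $\phi$ is a tautology, then $\phi \in s$, which proves $\PS$. If $\phi$ is quantifier-free, the same induction, starting from axiom 1, shows that $\Tr_0(\psi) \equiv \psi \in s$ for all subformulae $\psi$ of $\phi$. This proves $\QFC$.

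Nonconservativity now follows from Theorem \ref{th_wl}.
\end{proof}

Since Lemma \ref{lem_coding} assumes neither $\PS$ nor $\QFC$, it also shortens two related proofs. Taking $D(X)$ to be the ordinary disjunction of $X$, we recover the theorem of Enayat and Pakhomov \cite{ep} that disjunctive correctness implies $\CT_0$ over $\CT^-$. In \cite[Section 3.2]{cies26}, Cieśliński constructs a primitive recursive $D$ for which (\ref{eq_D}) holds in every model of $\CT^- + \PS$. Applied to this $D$, the lemma completes his proof that $\CT^- + \PS$ contains $\CT_0$, with no appeal to the results of \cite{clw} or \cite{cies10}.\footnote{We use both directions of (\ref{eq_D}). The longer argument of \cite{clw} works under weaker assumptions on $D$, which matters for the other results of that paper.}

\section*{Appendix: Nonconservativity of $\CT_0$}

Readers who know Theorem \ref{th_wl} will not need this appendix. It is included so that nothing beyond textbook metamathematics has to be taken on trust. The strategy is that of Wcisło and Łełyk \cite{wl}: a nonstandard formula, placed under $T$, defines a partial semantics which satisfies full induction.

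\begin{proof}[Proof of Theorem \ref{th_wl}]
Let $(M,T) \models \CT_0$, and let $d \in M$ be a Hilbert-style proof in $\PA$. Let $F$ be the coded set of all subformulae of formulae in $d$. We shall define a relation $R$ which obeys Tarski's satisfaction clauses on $F$ and such that $(M,R)$ satisfies full induction.

View each element of $M$ as a sequence padded with zeros, and hence as an assignment to all variables. Let $E(x,y)$ and $V(x,y,z)$ be standard arithmetical formulae expressing, respectively, that the equation $x$ holds under the assignment $y$, and that the assignments $y,z$ differ at most on the variable $x$. By recursion in $M$, associate with each formula $\phi$ a formula $\phi^*$ whose only free variable is $y$:
\begin{align*}
(t_1=t_2)^* &:= E(\num{t_1=t_2},y), \\
(\neg\phi)^* &:= \neg\phi^*, \\
(\phi\vee\psi)^* &:= \phi^*\vee\psi^*, \\
(\exists v\,\phi)^* &:= \exists z\,\bigl(V(\num{v},y,z) \wedge \exists y\,(y=z \wedge \phi^*)\bigr).
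\end{align*}
Let $R(\phi,\alpha)$ hold if $\phi \in F$ and $\phi^*(\num{\alpha})$ is true. By external induction on formulae, a numerical instance of $E$ or $V$ is true exactly when it holds in $M$. (Here and below, standard formulae are written without vacuous quantifiers.) Axioms 1--4 therefore show that $R$ obeys Tarski's clauses on $F$.

To verify induction, put
\[
\Sigma(x,y) := \bigvee_{\phi \in F} \bigl(x=\num{\phi} \wedge \phi^*(y)\bigr).
\]
A long disjunction is true if and only if one of its disjuncts is, by arithmetical induction applied to a code for a sufficiently long segment of $T$. Hence $R(a,\alpha)$ holds if and only if $\Sigma(\num{a},\num{\alpha})$ is true. Let $\Phi$ be a standard formula in the language of $(M,R)$, not containing the variables $x,y$. Form $\Phi' \in M$ by replacing each subformula $R(t_1,t_2)$ with
\[
\exists x\,\exists y\,\bigl(x=t_1 \wedge y=t_2 \wedge \Sigma(x,y)\bigr).
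\]
By external induction on $\Phi$, a tuple satisfies $\Phi$ in $(M,R)$ if and only if the corresponding numerical instance of $\Phi'$ is true. Fix $n \in M$, and fix numerals for all free variables but one. The sentences $\Phi'(\num{a})$ with $a \leq n$ lie below some $c$. If $s$ codes $T\cap[0,c)$, then on $[0,n]$ the formula $\Phi(a)$ is equivalent to the arithmetical condition $\Phi'(\num{a}) \in s$. Thus $\Phi$ satisfies induction.

The usual soundness proof can now be run in $(M,R)$. Induction on formulae of $F$ shows that $R(\phi,\alpha)$ depends only on the values of the free variables of $\phi$. It also shows that, when $t$ is substitutable for $v$ and both $\phi$ and $\phi[t/v]$ lie in $F$, we have $R(\phi[t/v],\alpha) \equiv R(\phi,\alpha[v:=t^{\alpha}])$, where $t^\alpha$ is the value of $t$ under $\alpha$. With Tarski's clauses, this shows that every assignment satisfies the logical axioms and the basic arithmetical axioms in $d$. For an induction axiom with matrix $\phi$, we use in addition induction on $n$ in $R(\phi,\alpha[v:=n])$. Satisfaction by all assignments is preserved by modus ponens and generalisation, so by induction it extends to universal closures and to every line of $d$. In particular, $d$ does not end with $0 \neq 0$.

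Hence $M$ satisfies the consistency statement for $\PA$, which is unprovable in $\PA$ by G\"odel's second theorem.
\end{proof}

\end{document}
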